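\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof:} }
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Exact high moment asymptotics for the stochastic\\ wave equation with white or rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the stochastic wave equation on $\bR$ with a multiplicative Gaussian noise, white in time and fractional in space with index $1/4<H\le 1/2$. For a non-degenerate Lipschitz coefficient with $\sigma(z)\sim\lambda z$ at infinity, we prove that
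$\log E|u(t,x)|^p\sim\Lambda_H|\lambda|^{2/(2H+1)}\,t\,p^{(2H+2)/(2H+1)}$ as $p\to\infty$.
The constant $\Lambda_H$ is the value of a deterministic control problem, and equals $1/(3\sqrt2)$ for space-time white noise. We deduce the exact logarithmic tail of the solution and the exact growth of its spatial maxima.
\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; secondary 60F10, 35L05

\vspace{3mm}

\noindent {\em Keywords:} stochastic wave equation; rough noise; intermittency; high moments; spatial asymptotics

\section{Introduction}

This paper deals with the nonlinear stochastic wave equation
\begin{equation}
\left\{\begin{array}{l}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x)=\frac{\partial^2 u}{\partial x^2}(t,x)+\sigma(u(t,x))\dot W(t,x),\quad t>0,\ x\in\bR,\\[2ex]
\displaystyle u(0,x)=u_0(x),\qquad \frac{\partial u}{\partial t}(0,x)=v_0(x).
\end{array}\right. \label{wave}\tag{SWE}
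\end{equation}
The Gaussian noise $\dot W$ is white in time and fractional in space, with index $H\in(1/4,1/2]$. The value $H=1/2$ gives the standard space-time white noise. The functions $u_0,v_0$ are bounded and non-negative, and $u_0$ is $H$-H\"older continuous. We use two hypotheses on the coefficient.

\vspace{2mm}
\noindent {\bf Assumption A.} {\em $\sigma$ is Lipschitz, $\sigma(0)=0$, and $|\sigma(z)|\ge c_\sigma|z|$ for all $z$, with $c_\sigma>0$.}

\vspace{2mm}
\noindent {\bf Assumption B.} {\em $\sigma(z)/z$ converges to a number $\lambda\neq0$ as $|z|\to\infty$.}
\vspace{2mm}

Put $\rho=(2H+2)/(2H+1)$. Our main result identifies the size of the high moments of the solution.

\begin{theorem}\label{main}
Let $u$ be a solution of \eqref{wave}, under Assumptions A and B. For any $t_0,c_0>0$,
$$\lim_{p\to\infty}\frac{1}{t\,p^{\rho}}\log E|u(t,x)|^p=\Lambda_H\,|\lambda|^{2/(2H+1)},$$
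uniformly over $t\ge t_0$ and over the points $x$ with $u_0(x)\ge c_0$. The constant $\Lambda_H\in(0,\infty)$ depends only on $H$ and is given by \eqref{def-Lambda}. Moreover,
$$\Lambda_{1/2}=\frac{1}{3\sqrt2}.$$
\end{theorem}

Without Assumption B, we obtain matching bounds for all the moment Lyapunov exponents.

\begin{theorem}\label{order}
Under Assumption A, there are constants $c,C>0$ such that, for all $p\ge2$ and all $x$ with $u_0(x)>0$,
$$c\,p^\rho\le\liminf_{t\to\infty}\frac1t\log E|u(t,x)|^p\le\limsup_{t\to\infty}\frac1t\log E|u(t,x)|^p\le C\,p^\rho .$$
\end{theorem}

We call a solution {\em local} if $u(t,x)$ is measurable with respect to the noise in $[0,t]\times[x-t,x+t]$. This holds whenever $u$ is the limit of its Picard iterations, in particular if $H=1/2$ or if $\sigma$ is linear.

\begin{corollary}\label{cor}
Suppose that Assumptions A and B hold and that $\inf u_0>0$. Fix $t>0$ and let $\kappa_t=(2H+2)\lambda^2(\rho\Lambda_Ht)^{2H+1}$. Then, uniformly in $x$,
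\begin{equation}\label{tail}
\lim_{y\to\infty}y^{-(2H+2)}\log P\big(|u(t,x)|>e^y\big)=-1/\kappa_t .
\end{equation}
If $u$ is local, then almost surely
\begin{equation}\label{max}
\lim_{R\to\infty}(\log R)^{-1/(2H+2)}\log\max_{|x|\le R}|u(t,x)|=\kappa_t^{1/(2H+2)} .
\end{equation}
\end{corollary}

For space-time white noise, these statements read
$$\log E|u(t,x)|^p\sim\frac{|\lambda|t}{3\sqrt2}\,p^{3/2},\qquad
\log\max_{|x|\le R}|u(t,x)|\sim\frac12\big(3\lambda^2t^2\log R\big)^{1/3}.$$
They apply to the hyperbolic Anderson model $\sigma(z)=\lambda z$ and, after a shift of $u$, to affine coefficients. For $H<1/2$ we do not have a closed formula for $\Lambda_H$.

Here is the notion of solution. Let $G_t=\frac12 1_{(-t,t)}$, and let $w$ solve the free wave equation with data $(u_0,v_0)$. A {\em solution} is a predictable random field such that, for all $(t,x)$,
\begin{equation}\label{mild}
u(t,x)=w(t,x)+\int_0^t\int_\bR G_{t-r}(x-y)\sigma(u(r,y))\,W(dr,dy)\quad\text{a.s.},
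\end{equation}
and such that, for all $p\ge2$, $T>0$ and $\chi\in C_c^\infty(\bR)$,
\begin{equation}\label{class}
\sup_{j\in\bZ}\int_0^T\|\chi(\cdot-j)u(t)\|^2_{L^p(\Omega;\bH^{1/2-H})}\,dt<\infty ,
\end{equation}
where $\bH^\beta$ is the $L^2$-Sobolev space of order $\beta$ on $\bR$. Such solutions are constructed in \cite{walsh} for $H=1/2$, in \cite{BJQ} for affine $\sigma$, and in \cite{LHW} for nonlinear $\sigma$, under the regularity and decay assumptions made there. Our proofs apply to every solution and do not use uniqueness.

For the heat equation, the corresponding questions have been answered. Exact high moment and spatial asymptotics for the parabolic Anderson model were found by Chen \cite{chen16}, and by Chen, Hu, Nualart and Tindel \cite{CHNT} for rough noise. These results rest on the Feynman--Kac formula. For white noise, moment comparison \cite{JKM} transfers the bounds to nonlinear coefficients. The wave equation has no comparison principle, and its moments are not governed by a self-adjoint Schr\"odinger semigroup.

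Intermittency for the wave equation was first established by Dalang and Mueller \cite{DM}, for a linear coefficient and a smooth noise. For white noise and nonlinear $\sigma$, Conus, Joseph, Khoshnevisan and Shiu \cite{CJKS} proved an upper bound of order $p^{3/2}$ and a lower bound for the second moment, and began the study of spatial maxima. For linear $\sigma$ and non-negative covariances, bounds of matching order appear in \cite{HW,CGS}, and exact second moment exponents in \cite{BS,CGS}. For $H<1/2$ and linear $\sigma$, the papers \cite{BJQ17,SSX} give an upper bound of order $p^\rho$ and a lower bound for $p=2$. Exact asymptotics in $p$ were obtained by Balan, Chen and Chen \cite{BCC} for a noise that does not depend on time. Their Laplace transform reduces the wave kernel to the heat kernel, and this reduction is lost when the noise depends on time. To our knowledge, the exact asymptotics for a noise white in time were open even for $\sigma(z)=z$ and $H=1/2$, and the lower bound in Theorem \ref{order} was open for $H<1/2$ and for nonlinear $\sigma$.

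Our starting point is the idea of Balan, Jolis and Quer-Sardanyons \cite{BJQ}. They observed that the covariance of the rough noise, although not positive, is a fractional Sobolev seminorm. They then built the solution from two coupled recurrence relations, one for its size and one for its increments. We run such a pair of relations along blocks of time, rather than along Picard iterations. The Sobolev structure also gives {\em lower} bounds: it lets a control extract a definite amount of growth from any state, however oscillatory.

After rescaling, the noise has strength $p^{-1/2}$ and the time horizon tends to infinity. On each block we use a Laplace principle, proved by the isoperimetric method of Borell and Ledoux \cite{ledoux}. The blocks are joined by Proposition \ref{steer}, which plays the role of irreducibility in the theory of matrix products. Bounding moments from below by a shift of the noise is a classical device, used for instance in \cite{BCC}. The value of $\Lambda_{1/2}$ comes from an inequality of Bliss \cite{bliss}.

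Section \ref{sec-noise} presents the noise and the basic estimates. Section \ref{sec-control} treats the control problem. The results above are proved in Section \ref{sec-proof}. The appendix contains the Laplace principle.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and we fix
$$s=\tfrac12-H,\qquad \theta\in(s,H).$$
This choice is possible because $H>1/4$. Let $\chi\ge0$ be an even smooth function supported in $(-1,1)$, whose translates $\chi_j=\chi(\cdot-j)$, $j\in\bZ$, add up to $1$. The function $\zeta_j^m=\sum_{|i-j|\le m}\chi_i$ equals $1$ on $[j-m,j+m]$. Constants may change from line to line, and never depend on $p$.

\section{The noise and the state process}\label{sec-noise}

This section has three parts. We recall the Sobolev description of the noise, then two properties of the wave group, and finally we rescale the equation and estimate its solution in local norms.

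\subsection{The noise}

Let $\cH$ be the completion of $C_c^\infty(\bR)$ for the norm
$$\|g\|_\cH^2=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}\int_\bR|\hat g(\xi)|^2|\xi|^{1-2H}d\xi .$$
The noise $W$ is a cylindrical Wiener process on $\cH$, with respect to a filtration $(\cF_t)$. For $H=1/2$ we have $\cH=L^2(\bR)$. For $H<1/2$, by \cite[Section 2.3]{BJQ},
\begin{equation}\label{gagliardo}
\|g\|^2_\cH=\frac{H(1-2H)}2\int_{\bR^2}|g(x)-g(y)|^2|x-y|^{2H-2}dxdy .
\end{equation}
Thus $\cH$ is the homogeneous Sobolev space of order $s$. We shall use the following standard facts.

\begin{itemize}
\item[(S1)] $\|g\|_{L^{1/H}}\le C\|g\|_\cH\le C\|g\|_{\bH^s}$. Hence the norms of $\cH$ and $\bH^s$ are equivalent on functions supported in a fixed bounded interval.
\item[(S2)] Elements of $\bH^{\beta}$, $\beta>1/2$, are bounded multipliers of $\bH^s$. Those supported in a fixed bounded interval are bounded multipliers of $\cH$.
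\item[(S3)] If $\psi$ is Lipschitz and $\psi(0)=0$, then $\|\psi(g)\|_{\bH^\beta}\le C\|g\|_{\bH^\beta}$ for $0\le\beta<1$. This is immediate from the representation \eqref{gagliardo} of order $\beta$.
\item[(S4)] Indicators of intervals are uniformly bounded multipliers of $\bH^\beta$ for $0\le\beta<1/2$ \cite{strichartz}. By interpolation and Sobolev embedding, $\|1_Ig\|_{\bH^s}\le C|I|^{\theta-s}\|g\|_{\bH^\theta}$.
\item[(S5)] $\|g\|^2_{\bH^\beta}$ is comparable to $\sum_j\|\chi_jg\|_{\bH^\beta}^2$, for every real $\beta$.
\end{itemize}

For $k\in\cH$, let $Qk$ be the distribution $\psi\mapsto\langle k,\psi\rangle_\cH$. Let $\cX_\beta=\bH^\beta\times\bH^{\beta-1}$, and define $B(g)k=(0,g\,Qk)$.

\begin{lemma}\label{HS}
For $\beta<H$ and $g\in\bH^s$, the operator $B(g):\cH\to\cX_\beta$ has Hilbert--Schmidt norm at most $C\|g\|_{\bH^s}$.
\end{lemma}

\pf The square of this norm is a constant times
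$$\int_\bR(1+\xi^2)^{\beta-1}\int_\bR|\hat g(\xi')|^2|\xi'-\xi|^{2s}d\xi' d\xi\le C\|g\|^2_{\bH^s}\int_\bR(1+\xi^2)^{\beta+s-1}d\xi ,$$
and $\beta+s<1/2$. \qed

\subsection{The wave group}

Let $U(t)$ be the group of the free wave equation, acting on pairs (position, velocity). Its generator is $(f_1,f_2)\mapsto(f_2,f_1'')$, and its norm on $\cX_\beta$ is at most $C(1+|t|)$. By finite speed of propagation,
\begin{equation}\label{speed}
\chi_jU(t)f=\chi_jU(t)\zeta_j^mf\qquad\text{if }m\ge|t|+1 .
\end{equation}
This extends $U(t)$ to pairs that belong to $\cX_\beta$ only locally. The next lemma recovers the initial pair from the position alone.

\begin{lemma}\label{observe}
Let $0<\Delta\le1$, and let $v(r)$ be the first component of $U(r)f$. Then
$$\|\chi_jf\|_{\cX_s}\le C\Delta^{-3/2}\|\zeta_j^2v\|_{L^2([0,\Delta];\bH^s)} .$$
\end{lemma}

\pf Take $\vartheta\in C_c^\infty(0,\Delta)$ with integral $1$ and $\|\vartheta\|_{L^2}+\|\vartheta'\|_{L^2}\le C\Delta^{-3/2}$. We have $f=U(-r)(v,\partial_rv)$ and
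$U(-r)(0,\partial_rv)=\partial_r[U(-r)(0,v)]+U(-r)(v,0)$. Integration by parts gives
$$f=\int_0^\Delta U(-r)\big(2\vartheta(r)v(r),-\vartheta'(r)v(r)\big)dr .$$
Now use \eqref{speed} and the Cauchy--Schwarz inequality. \qed

\subsection{The rescaled solution}\label{sec-rescale}

Fix $p\ge2$ and a point $x_0$. If Assumption B is not in force, put $\lambda=1$. Let
$$\eps=p^{-1/2},\qquad \ell=(\lambda^2p)^{-1/(2H+1)} .$$
By self-similarity of the noise, $u(\ell t,x_0+\ell x)$ solves \eqref{wave} with coefficient $\eps\sigma/\lambda$ and a noise of the same law. {\em Until Section \ref{sec-cor}, $u$ denotes this rescaled field, and $\sigma$ denotes $\sigma/\lambda$.} The original point $(t,x_0)$ becomes $(T,0)$, with $T=t/\ell$. Theorem \ref{main} therefore amounts to
\begin{equation}\label{goal}
T^{-1}\log\|u(T,0)\|_p\longrightarrow\Lambda_H\qquad\text{as }p\to\infty,\ \text{uniformly in }T\ge t_0/\ell .
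\end{equation}
The rescaled initial pair $Y(0)$ satisfies $\sup_j\|\chi_jY(0)\|_{\cX_\theta}\le C$, and $|w(T,x)|\le C(1+T)$.

Define the {\em state process}
$$Y(t)=U(t)Y(0)+\eps\int_0^tU(t-r)B(\sigma(u(r)))\,dW_r .$$
It is well defined locally in $\cX_\theta$, by \eqref{class}, \eqref{speed} and Lemma \ref{HS}. Its first component is $u(t)$, by the stochastic Fubini theorem. The Burkholder--Davis--Gundy inequality holds in Hilbert spaces with constant $C\sqrt p$ \cite{seidler}. Since $\eps\sqrt p=1$, it gives
\begin{equation}\label{BDG}
\Big\|\eps\int_\tau^{t}U(t-r)B(g(r))dW_r\Big\|_{L^p(\Omega;\cX_\theta)}
\le C(1+t-\tau)\Big\|\Big(\int_\tau^t\|g(r)\|^2_{\bH^s}dr\Big)^{1/2}\Big\|_p .
\end{equation}

A {\em weight of slope $\eta\in[0,1]$} is a sequence $0<\omega_j\le1$ with $\omega_i\le e^{\eta|i-j|}\omega_j$. We set
$$[f]_{\beta,j}=\|\chi_jf\|_{L^p(\Omega;\cX_\beta)},\qquad \|f\|_{\beta,\omega}=\sup_j\omega_j[f]_{\beta,j},$$
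with $\bH^\beta$ in place of $\cX_\beta$ for scalar $f$. The weight $\omega\equiv1$ is denoted by $1$. By \eqref{class} and \eqref{BDG}, $\|Y(t)\|_{\theta,1}$ is bounded on bounded time intervals.

For $\tau\ge0$, let $Z^\tau$ be the solution of the {\em linear} equation
\begin{equation}\label{linear}
Z^\tau(t)=U(t-\tau)Y(\tau)+\eps\int_\tau^tU(t-r)B(Z_1^\tau(r))\,dW_r,\qquad t\ge\tau ,
\end{equation}
where $Z_1^\tau$ is the first component. It is given by its Picard series, and it has unit speed of propagation.

\begin{lemma}\label{basic}
Let $T\ge1$, $\tau\ge0$, and let $\omega$ be a weight of slope $\eta$.

(a) $\|Y(t)\|_{\beta,\omega}\le C_T\|Y(\tau)\|_{\beta,\omega}$ for $t\in[\tau,\tau+T]$ and $\beta\in\{s,\theta\}$.

(b) $\|Y(\tau+T)\|_{\theta,\omega}\le CT^2e^{\eta T}\|Y(\tau)\|_{\theta,\omega}+C_T\|Y(\tau)\|_{s,\omega}$.

(c) Under Assumption B, for every $\delta>0$,
$$\|Y(\tau+T)-Z^\tau(\tau+T)\|_{s,\omega}\le\delta\|Y(\tau)\|_{\theta,\omega}+C_{T,\delta}.$$
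\end{lemma}

\pf By \eqref{speed}, $\|U(t)f\|_{\beta,\omega}\le CT^2e^{\eta T}\|f\|_{\beta,\omega}$ for $t\le T$. By \eqref{speed}, \eqref{BDG} and Minkowski's inequality, the $\|\cdot\|_{\theta,\omega}$ norm of the stochastic integral in \eqref{BDG} is at most
$$C_T\Big(\int_\tau^t\|g(r)\|^2_{s,\omega}dr\Big)^{1/2}.$$
Since $\chi_j\sigma(u)=\chi_j\sigma(\zeta_j^1u)$, fact (S3) gives $\|\sigma(u)\|_{s,\omega}\le C\|u\|_{s,\omega}$. Gronwall's lemma now yields (a), and (b) follows from (a) with $\beta=s$.

For (c), let $\tilde\sigma(z)=\sigma(z)-z$. For every $\delta'>0$ we have $|\tilde\sigma(z)|\le\delta'|z|+C_{\delta'}$. Therefore
$$\|\chi_j\tilde\sigma(g)\|_{L^2}\le\delta'\|\zeta_j^1g\|_{L^2}+C_{\delta'},\qquad
\|\chi_j\tilde\sigma(g)\|_{\bH^\theta}\le C\|\zeta_j^1g\|_{\bH^\theta}.$$
Since $s<\theta$, interpolation shows that $\|\tilde\sigma(g)\|_{s,\omega}\le\delta''\|g\|_{\theta,\omega}+C_{\delta''}$ for every $\delta''>0$. The difference $Y-Z^\tau$ is the stochastic integral in \eqref{BDG} with $g=(u-Z_1^\tau)+\tilde\sigma(u)$. We conclude by Gronwall's lemma and (a). \qed

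\section{The control problem}\label{sec-control}

Everything in this section is deterministic. We define $\Lambda_H$, show that this growth rate can be reached from any state, and compute it for white noise. Norms without subscript refer to $\cX_s$.

\subsection{The constant $\Lambda_H$}

A {\em control} is an element $k$ of $L^2([0,T];\cH)$, whose norm we denote by $|k|$. Let $S_k(t)f$ be the solution $y=(y_1,y_2)$ of
$$y(t)=U(t)f+\int_0^tU(t-r)B(y_1(r))k(r)\,dr .$$
Thus $S_k$ is the propagator of the equation $\partial_t^2v=\partial_x^2v+v\,Qk$. It has unit speed of propagation. By Lemma \ref{HS} and Gronwall's lemma,
\begin{equation}\label{gron}
\|S_k(T)\|\le C\exp\big(T+C\sqrt T\,|k|\big).
\end{equation}
Define
$$K(T)=\sup_ke^{-|k|^2/2}\|S_k(T)\|,\qquad N_i^T(f)=\sup_ke^{-|k|^2/2}\|\chi_iS_k(T)f\| .$$
Then $K(T)\le Ce^{CT}$. The function $K$ is submultiplicative, because $|k|^2$ is additive in time. Hence the limit
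\begin{equation}\label{def-Lambda}
\Lambda_H=\lim_{T\to\infty}\frac1T\sup_k\Big\{\log\|S_k(T)\|-\frac12\int_0^T\|k(t)\|_\cH^2dt\Big\}
\end{equation}
exists, and $K(T)\ge e^{\Lambda_HT}$ for all $T$. We abbreviate $\Lambda=\Lambda_H$. Extending a control by zero and running the free group backwards, we also get
\begin{equation}\label{mono}
K(t)\le C(1+T)K(T),\qquad t\le T .
\end{equation}

\begin{lemma}\label{static}
We have $\Lambda_H>0$, and $\Lambda_{1/2}\ge1/(3\sqrt2)$.
\end{lemma}

\pf For $\alpha>0$, the function $\varphi(x)=\sech(\alpha x)$ satisfies
\begin{equation}\label{soliton}
\varphi''=\alpha^2\varphi-2\alpha^2\varphi^3 .
\end{equation}
Since $s<1/2$, there is $k\in\cH$ with $Qk=2\alpha^2\varphi^2$. By scaling, $\frac12\|k\|^2_\cH=c\,\alpha^{2H+2}$, and $c=8/3$ when $H=1/2$. For this time-independent control, $e^{\alpha t}\varphi$ is a solution. Hence $\Lambda\ge\alpha-c\,\alpha^{2H+2}$, which is positive for small $\alpha$. For $H=1/2$, take $\alpha=8^{-1/2}$. \qed

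\subsection{Growth from an arbitrary state}

\begin{proposition}\label{steer}
There are a constant $C_0$ and arbitrarily large numbers $T_0$ with the following property. There is an integer $D$, $|D|\le T_0+2$, such that
$$\sum_{|i-(j\pm D)|\le5}N_i^{T_0}(f)\ \ge\ e^{\Lambda T_0}\Big(zT_0^{-C_0}\|\chi_jf\|-z^2T_0^{C_0}\sum_{|i-j|\le4}\|\chi_if\|\Big)$$
for both signs, all $j\in\bZ$, all $z\in(0,1]$ and all $f$ locally in $\cX_s$.
\end{proposition}

\pf By translation and reflection symmetry, we may take $j=0$ and the sign $+$. Let $T$ be large. In this proof the constants $C$ do not depend on $T$.

\smallskip
\noindent {\it Step 1.} We show that nearly optimal growth can be triggered by a smooth and localized velocity. More precisely, we find $T'\in[cT,T]$, a control $k$ on $[0,T']$, an integer $|D|\le T'+2$, and a function $F$ supported in $(-1,1)$ with $\|F\|_{\bH^1}\le1$, such that
\begin{equation}\label{trigger}
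\|\chi_DS_k(T')(0,F)\|\ge M:=T^{-C}e^{|k|^2/2}K(T).
\end{equation}

Choose a control $\bar k$ on $[0,T]$ with $\|S_{\bar k}(T)\|\ge A/2$, where $A=e^{|\bar k|^2/2}K(T)$. By \eqref{gron}, $|\bar k|^2\le CT$. Let $S_{\bar k}(T,r)$ be the propagator from time $r$ to time $T$, and let $v(r)$ be the first component of $U(r)f$. Then
$$S_{\bar k}(T)f=U(T)f+\int_0^TS_{\bar k}(T,r)B(v(r))\bar k(r)\,dr .$$
We have $\|U(T)\|\le A/4$, since $\Lambda>0$. By Lemma \ref{HS},
$$\int_0^T\|B(v(r))\bar k(r)\|_{\cX_\theta}dr\le CT^2\|f\| .$$
So there is $r$ such that the operator $L_0F=S_{\bar k}(T,r)(0,F)$ has norm at least $cT^{-2}A$ from $\bH^{\theta-1}$ to $\cX_s$. By \eqref{mono}, its norm from $\bH^{s-1}$ is at most $CTA$. Splitting $F$ at the frequency $n\ge1$, we obtain
$$cT^{-2}A\le Cn^2\|L_0\|_{\bH^1\to\cX_s}+Cn^{s-\theta}TA .$$
The choice $n=T^{4/(\theta-s)}$ gives $\|L_0\|_{\bH^1\to\cX_s}\ge T^{-C}A$.

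By (S5) and finite speed of propagation, this norm is at most $CT$ times $\sup_{i,i'}\|\chi_{i'}L_0\chi_i\|_{\bH^1\to\cX_s}$. After a translation we obtain \eqref{trigger}, where $T'=T-r$ and $k$ is the restriction of $\bar k$ to $[r,T]$. Finally, \eqref{trigger} implies $T^{-C}e^{\Lambda T}\le CK(T')\le Ce^{CT'}$, so $T'\ge cT$.

\smallskip
\noindent {\it Step 2.} We now use a short initial control to produce such a velocity from $f$. Let $L$ be the linear functional $L(\cdot)=\langle e,\chi_DS_k(T')\,\cdot\,\rangle$, where the unit vector $e$ is chosen so that $L(0,F)\ge M$.  By \eqref{mono}, $\|L\|\le T^CM$. For $0\le r\le\Delta\le1$, define $q(r)\in\bH^{1-s}$ by
$$\langle q(r),\psi\rangle=L\big(U(\Delta-r)(0,\psi)\big),\qquad\psi\in\bH^{s-1}.$$
We have $\|U(t)(0,F)-(0,F)\|\le Ct$ for $t\le 1$. Thus we can take $\Delta=T^{-C}$ such that $\langle q(r),F\rangle\ge M/2$ on $[0,\Delta]$.

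Let a subscript $y$ denote translation by $y$ in space. Let $v(r)$ be the first component of $U(r)f$, and put
$$g^y(r)=q_y(r)\,F_y\,\zeta_0^2\,v(r) .$$
By (S2), $g^y\in L^2([0,\Delta];\cH)$. It vanishes for $|y|\ge4$, and
$$\int_\bR g^y(r)\,dy=\langle q(r),F\rangle\,\zeta_0^2v(r).$$
By Minkowski's inequality, (S1) and Lemma \ref{observe}, there is $y\in(-4,4)$ with
\begin{equation}\label{gy}
|g^y|\ge\frac M{16}\,|\zeta_0^2v|\ge T^{-C}M\|\chi_0f\| .
\end{equation}
If $\chi_0f=0$ there is nothing to prove, so we assume $g^y\neq0$.

Define a control $k'$ on $[0,\Delta]$ by $Qk'=zF_y\zeta_0^2\,Qg^y/|g^y|$. By (S2) and duality, $|k'|\le Cz$. The potential $Qk'$ is supported in $(-3,3)$. Duhamel's formula gives
$$S_{\pm k'}(\Delta)f=U(\Delta)f\pm\int_0^\Delta U(\Delta-r)B(v(r))k'(r)\,dr+\mathcal R_\pm,
\qquad\|\mathcal R_\pm\|\le Cz^2\|\zeta_0^4f\| .$$
The translated functional $L_y$ maps the integral to $\int_0^\Delta\langle q_y,v\,Qk'\rangle dr=z|g^y|$. So, for one of the two signs,
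$$|L_y(S_{\pm k'}(\Delta)f)|\ge z|g^y|-z^2T^CM\|\zeta_0^4f\| .$$

Let $T_0=\Delta+T'$, and apply first the control $\pm k'$ and then $k_y$. The squared norm of this control is at most $C+|k|^2$. Since $\chi_D(\cdot-y)=\chi_D(\cdot-y)\zeta_D^5$, we deduce from \eqref{gy} that
$$\sum_{|i-D|\le5}N_i^{T_0}(f)\ge K(T)\big(zT^{-C}\|\chi_0f\|-z^2T^C\|\zeta_0^4f\|\big).$$
It remains to note that $cT\le T_0\le T+1$ and $K(T)\ge ce^{\Lambda T_0}$. \qed

\subsection{The case of white noise}

We need the following case of the inequality of Bliss \cite{bliss}: for $f\ge0$,
$$\int_0^\infty x^{-2}\Big(\int_0^xf\Big)^3dx\le2\Big(\int_0^\infty f^{3/2}\Big)^2 .$$
Equality holds for $f(x)=(1+x)^{-2}$. Let $\gamma>0$, let $V\ge0$ belong to $L^3(\bR)$, and put
$$\Psi(z)=\int_z^\infty e^{-\gamma(z'-z)}V^2(z')\,dz' .$$
The substitution $x=e^{-3\gamma z}$, $\int_0^xf=e^{-\gamma z}\Psi(z)$, turns Bliss's inequality into the first bound below:
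\begin{equation}\label{bliss}
\int_\bR\Psi^3\le\frac2{9\gamma^2}\|V\|_{L^3}^6,\qquad
\int_\bR V^2\Psi^2=\gamma\int_\bR\Psi^3\le\frac2{9\gamma}\|V\|^6_{L^3}.
\end{equation}
The equality follows from $V^2=\gamma\Psi-\Psi'$.

\begin{proposition}\label{white}
$\Lambda_{1/2}=1/(3\sqrt2)$.
\end{proposition}

\pf In view of Lemma \ref{static}, only the upper bound is needed. Here $Qk=k$. Let $\gamma=1/(6\sqrt2)$, let $f=(1,0)$, and let $v$ be the first component of $S_k(\cdot)f$. We claim that, for bounded $k$ and $T\ge1$,
\begin{equation}\label{claim}
|v(t,x)|\le CT^C(1+|k|)^2\exp\big(\tfrac12|k|^2+2\gamma T\big),\qquad t\le T .
\end{equation}

We may take $x=0$ and assume that $k$ vanishes outside the backward light cone of $(t,0)$. Since $G\ge0$, we may also assume $k\ge0$. Use the coordinates $y=t'+x'$, $z=t'-x'$ for a point $(t',x')$, and set $v=1$ for $y+z<0$. Then
\begin{equation}\label{goursat}
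v(y,z)=1+\frac14\int_{-\infty}^y\int_{-\infty}^zkv\,dz'dy',\qquad\int_\bR h(y)^2dy=2|k|^2,
\end{equation}
where $h(y)=\|k(y,\cdot)\|_{L^2}$. Let $V=e^{-\gamma(y+z)}(v-1)\ge0$ and $V_0=e^{-\gamma(y+z)}1_{\{y+z\ge0\}}$. We have
$$\partial_yV=-\gamma V+\frac14\int_{-\infty}^ze^{-\gamma(z-z')}\big(k(V+V_0)\big)(y,z')\,dz' .$$
Multiply by $V^2$ and integrate in $z$. With $n(y)=\|V(y,\cdot)\|_{L^3}$, this gives
$$n^2n'=-\gamma n^3+\frac14\int_\bR\Psi k(V+V_0)\,dz
\le-\gamma n^3+\frac h4\Big(\frac2{9\gamma}\Big)^{1/2}n^3+Chn^2 .$$
We used \eqref{bliss}, H\"older's inequality and $\|V_0(y,\cdot)\|_{L^6}\le C$. By the choice of $\gamma$,
$$\frac h4\Big(\frac2{9\gamma}\Big)^{1/2}\le\frac{h^2}4+\frac1{72\gamma}=\frac{h^2}4+\gamma .$$
Hence $n'\le h^2n/4+Ch$. Since $h$ vanishes outside $[-t,t]$, we get $n\le C\sqrt T|k|e^{|k|^2/2}$. Inserting this in \eqref{goursat} at $y=z=t$ and using H\"older's inequality proves \eqref{claim}.

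By Duhamel's formula and Lemma \ref{HS}, $\|\chi_iS_k(T)f\|$ obeys the bound \eqref{claim} with $(1+|k|)^3$ in place of $(1+|k|)^2$. By density, this holds for all controls. By \eqref{gron}, controls with $|k|^2\ge CT$ contribute at most $CT$ to $N_i^T(f)$. Therefore $N_i^T(f)\le CT^Ce^{2\gamma T}$. Proposition \ref{steer}, with $z=cT_0^{-2C_0}$, gives $e^{\Lambda T_0}\le CT_0^Ce^{2\gamma T_0}$ for arbitrarily large $T_0$. So $\Lambda\le2\gamma=1/(3\sqrt2)$. \qed

\section{Proof of the main results}\label{sec-proof}

Section \ref{sec-prelim} compares pointwise moments with local norms, gives a first lower bound, and proves Theorem \ref{order}. Section \ref{sec-rec} contains the recurrence relations. Theorem \ref{main} is proved in Section \ref{sec-main}, and Corollary \ref{cor} in Section \ref{sec-cor}.

\subsection{Preliminary results}\label{sec-prelim}

For $\beta\in\{0,s,\theta\}$, put
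$$J_\beta(\tau,j)=\Big\|\Big(\int_\tau^{\tau+1}\|\zeta_j^5u(t)\|^2_{\bH^\beta}dt\Big)^{1/2}\Big\|_p .$$

\begin{lemma}\label{point}
(a) $\|u(T,0)\|_p\le C(1+T)^2\big(1+\sup_{t\le T}\|Y(t)\|_{\theta,1}\big)$. If $p\ge2/(\theta-s)$, the same bound holds for $\sup_{|x|\le1}|u(T,x)|$.

(b) If $|j|+\tau+7\le T$, then $J_0(\tau,j)\le Cp\,(\|u(T,0)\|_p+1+T)$.

(c) $[Y(\tau)]_{s,j}\le CJ_0(\tau,j)^{1-s/\theta}J_\theta(\tau,j)^{s/\theta}$.
\end{lemma}

\pf (a) Apply the Burkholder--Davis--Gundy inequality to \eqref{mild}, together with (S3) and (S4). The difference $G_t(x-\cdot)-G_t(x'-\cdot)$ is a combination of the indicators of two intervals of length at most $|x-x'|$. So, by (S4), $\|u(T,x)-u(T,x')\|_p$ obeys the same bound multiplied by $|x-x'|^{\theta-s}$. Dyadic chaining gives the second assertion.

(b) The variable $u(T,0)-w(T,0)$ is the terminal value of a continuous martingale $M$. By (S1) and Assumption A,
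$$\langle M\rangle_T=\eps^2\int_0^T\|G_{T-t}\sigma(u(t))\|^2_\cH dt\ge c\eps^2\int_\tau^{\tau+1}\|\zeta_j^5u(t)\|^2_{L^2}dt .$$
Indeed, $G_{T-t}=1/2$ on the support of $\zeta_j^5$ for these values of $t$. Now use the standard bound $\|\langle M\rangle_T^{1/2}\|_p\le C\sqrt p\,\|M_T\|_p$.

(c) Apply Lemma \ref{observe} to $f=Y(\tau)$ with $\Delta=1$. The free wave $v(r)$ differs from $u(\tau+r)$ by a stochastic integral, which we bound by \eqref{speed}, \eqref{BDG} and (S3). This gives $[Y(\tau)]_{s,j}\le CJ_s(\tau,j)$. Interpolation and H\"older's inequality conclude the proof. \qed

\begin{lemma}\label{crude}
There is $\alpha\in(0,1)$, depending only on $H$ and $\sigma$, with the following property. Let $\varphi=\sech(\alpha\,\cdot)$, and suppose that the original initial value at $x_0$ is at least $c_0>0$. Then, for all $p\ge2$, all $\tau\ge0$ and every probability measure $\nu$ on $[\tau,\tau+1]$,
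$$\Big\|\int\langle u(t),\varphi\rangle\,\nu(dt)\Big\|_p\ge ce^{\alpha\tau/2},$$
where $c>0$ may depend on $c_0$.
\end{lemma}

\pf Let $\xi(t)=\langle u(t),\varphi\rangle$ and $g(t)=\varphi\,\sigma(u(t))$. By \eqref{soliton},
$$d\xi'=\big(\alpha^2\xi-2\alpha^2\langle u,\varphi^3\rangle\big)dt+\eps\langle g,dW\rangle_\cH .$$
The test function $\varphi$ is admissible because it decays exponentially and the local norms of $Y$ are bounded. By H\"older's inequality, Assumption A and (S1),
$$2\alpha^2|\langle u,\varphi^3\rangle|\le2\alpha^2\|\varphi u\|_{L^{1/H}}\|\varphi^2\|_{L^{1/(1-H)}}\le\kappa\|g\|_\cH,\qquad\kappa=C\alpha^{1+H}.$$
Fix $\alpha$ so small that $\kappa^2\le\alpha/2$.

Let $e=g/\|g\|_\cH$, with $e=0$ when $g=0$. Let $\mathcal E$ be the stochastic exponential of $\kappa\eps^{-1}\int\langle e,dW\rangle_\cH$ at time $\tau+1$. Under the measure $\mathcal E\cdot P$, the process $\xi'$ acquires the drift $\kappa\|g\|_\cH$. Hence $m(t)=E[\mathcal E\xi(t)]$ satisfies $m''\ge\alpha^2m$ on $[0,\tau+1]$. Our hypotheses on the initial data give $m(0)\ge c$ and $m'(0)\ge0$. Thus $m(t)\ge c\cosh(\alpha t)$. On the other hand,
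$$\|\mathcal E\|_{p/(p-1)}\le\exp\Big(\frac{\kappa^2p(\tau+1)}{2(p-1)}\Big)\le e^{\alpha(\tau+1)/2}.$$
The result follows from H\"older's inequality. \qed

\vspace{3mm}

\noindent {\bf Proof of Theorem \ref{order}:} Iterating Lemma \ref{basic}(a) with $T=1$ gives $\|Y(t)\|_{\theta,1}\le Ce^{Ct}$. By Lemma \ref{point}(a), $\|u(T,0)\|_p\le Ce^{CT}$.

Lemma \ref{crude}, with $\nu$ the Lebesgue measure, gives $\sum_je^{-\alpha|j|}J_0(\tau,j)\ge ce^{\alpha\tau/2}$. Since $J_0(\tau,j)\le Ce^{C\tau}$, for large $\tau$ there is $|j|\le C\tau$ with $J_0(\tau,j)\ge ce^{\alpha\tau/2}$. Lemma \ref{point}(b), with $T=(C+1)\tau+7$, shows that $\liminf_{T\to\infty}T^{-1}\log\|u(T,0)\|_p\ge\alpha/(2C+2)$. Finally, $pT=t\,p^\rho$. \qed

\subsection{The recurrence relations}\label{sec-rec}

From now on Assumption B holds. The following lemma connects the linear equation \eqref{linear} with the control problem.

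\begin{lemma}\label{laplace}
For each $T>0$ there are numbers $\delta_T(p)\to0$, as $p\to\infty$, such that for all $\tau$ and $i$,
$$\Big|[Z^\tau(\tau+T)]_{s,i}-\|N_i^T(Y(\tau))\|_p\Big|\le\delta_T(p)\sum_{|j-i|\le T+2}[Y(\tau)]_{s,j}.$$
\end{lemma}

\pf Both terms on the left depend on $Y(\tau)$ only through $f=\zeta_i^mY(\tau)$, where $m=\lceil T\rceil+1$. We condition on $\cF_\tau$, so that $f$ is deterministic. The Picard series of \eqref{linear} is then a chaos expansion,
$$\chi_iZ^\tau(\tau+T)=\sum_{n\ge0}\eps^nI_n(f_n),$$
with symmetric $\cX_s$-valued kernels $f_n$. Lemma \ref{HS} and the It\^o isometry give $n!\|f_n\|^2\le C_T^{2n+2}\|f\|^2/n!$. Replacing $\eps\,dW$ by $k\,dt$ in the iterated integrals, we obtain $\sum_n\langle f_n,k^{\otimes n}\rangle=\chi_iS_k(T)f$. By Lemma \ref{chaos}, the conditional $L^p$ norm differs from $N_i^T(f)$ by at most $\delta_T(p)\|f\|$. It remains to take $L^p(\Omega)$ norms. \qed

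\vspace{3mm}

Given a block length $T_0\ge1$ and a weight $\omega$ of slope $\eta$, set
$$a_n=\|Y(nT_0)\|_{s,\omega},\qquad b_n=\|Y(nT_0)\|_{\theta,\omega}.$$
Then $a_n\le b_n$ and $b_0\le C$. By Lemma \ref{basic}(b), there is $C_1=C_1(T_0)\ge1$ such that
\begin{equation}\label{rec-b}
b_{n+1}\le P\,b_n+C_1a_n,\qquad P=CT_0^2e^{\eta T_0}\ge1 .
\end{equation}

\begin{theorem}\label{rec}
Let $\delta'>0$. The following bounds hold for all $n$ when $p$ is large enough, depending on $T_0$. The constant $C_2$ depends on $T_0$ and $\delta'$, and $C$ depends on neither.

(a) If $\omega\equiv1$, then $a_{n+1}\le CT_0K(T_0)\,a_n+\delta'b_n+C_2$.

(b) If $T_0$ is a sufficiently large number as in Proposition \ref{steer}, and $\omega_j=\exp(-\eta(|j|-T_0-2)_+)$, then
$$a_{n+1}\ge T_0^{-C}e^{\Lambda T_0}a_n-\delta'b_n-C_2 .$$
\end{theorem}

\pf Let $\tau=nT_0$ and $Z=Z^\tau(\tau+T_0)$. By Lemma \ref{basic}(c), it suffices to bound $\|Z\|_{s,\omega}$ above and below by the first term on the right.

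(a) We have $N_i^{T_0}(f)\le CK(T_0)\sum_{|j-i|\le T_0+2}\|\chi_jf\|$. Apply Lemma \ref{laplace}.

(b) Choose $j$ with $\omega_j[Y(\tau)]_{s,j}\ge a_n/2$. Then, for all $j'$,
\begin{equation}\label{neigh}
[Y(\tau)]_{s,j'}\le2e^{\eta|j'-j|}[Y(\tau)]_{s,j}.
\end{equation}
Choose the sign so that $|j\pm D|\le\max(|j|,|D|)$. Since $|D|\le T_0+2$, this gives $\omega_{j\pm D}\ge\omega_j$. Apply Proposition \ref{steer} to $f=Y(\tau)$ with $z=cT_0^{-2C_0}$, and take $L^p(\Omega)$ norms. By \eqref{neigh}, if $c$ is small the negative term is at most half of the positive one. So there is $i$ with $|i-(j\pm D)|\le5$ and
$$\|N_i^{T_0}(Y(\tau))\|_p\ge T_0^{-C}e^{\Lambda T_0}[Y(\tau)]_{s,j}.$$
By Lemma \ref{laplace} and \eqref{neigh}, $[Z]_{s,i}$ is at least half of the right-hand side for large $p$. Finally, $\omega_i\ge e^{-5}\omega_j$. \qed

\subsection{Proof of Theorem \ref{main}}\label{sec-main}

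The statements about $\Lambda_H$ were proved in Section \ref{sec-control}, so it remains to prove \eqref{goal}. Fix a small $\delta>0$. All the bounds below hold for $p\ge p_0(\delta)$, uniformly in $x_0$.

\smallskip
\noindent {\it Step 1: the upper bound.} Take $\omega\equiv1$, $\eta=0$ and $\delta'=1/C_1$. By \eqref{rec-b} and Theorem \ref{rec}(a), the sequence $d_n=a_n+b_n/C_1$ satisfies
$$d_{n+1}\le CT_0^2K(T_0)\,d_n+C_2 .$$
Choose $T_0$ so large that $CT_0^2K(T_0)\le e^{(\Lambda+\delta)T_0}$. Together with Lemma \ref{basic}(a), this gives
\begin{equation}\label{upper}
\|Y(t)\|_{\theta,1}\le C_\delta e^{(\Lambda+\delta)t},\qquad t\ge0 .
\end{equation}
By Lemma \ref{point}(a),
\begin{equation}\label{upper2}
\Big\|\sup_{|x|\le1}|u(T,x)|\Big\|_p\le C_\delta e^{(\Lambda+2\delta)T}.
\end{equation}
This proves the upper bound in \eqref{goal}.

\smallskip
\noindent {\it Step 2: growth of the weighted norm.} Let $\eta=\min(\alpha,\Lambda)/4$, with $\alpha$ as in Lemma \ref{crude}. Note that $\eta$ does not depend on $\delta$. Take $T_0$ and $\omega$ as in Theorem \ref{rec}(b), and put $K_-=T_0^{-C}e^{\Lambda T_0}$. We choose $T_0$ so large that
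$$K_-\ge4P,\qquad K_-\ge2e^{(\Lambda-\delta)T_0},\qquad 2P<e^{\alpha T_0/2}.$$
Let $\delta'=K_-/(4C_1)$, and consider the condition
\begin{equation}\label{cone}
b_n\le C_1a_n\qquad\text{and}\qquad a_n\ge4C_2/K_- .
\end{equation}
If it holds, Theorem \ref{rec}(b) gives $a_{n+1}\ge K_-a_n/2\ge2Pa_n$. Then \eqref{rec-b} gives $b_{n+1}\le(P+1)C_1a_n\le C_1a_{n+1}$. So \eqref{cone} holds for $n+1$.

We show that \eqref{cone} holds for some $n$ bounded independently of $p$. Let $A$ be a constant larger than $b_0$ and than $4C_1C_2/K_-$. Since $\eta<\alpha$, Lemma \ref{crude} with $\nu$ a Dirac mass gives $b_n\ge a_n\ge ce^{\alpha nT_0/2}$. Hence there is a first $n$ with $b_{n+1}>A(2P)^{n+1}$, and it is at most some $n_0$ that does not depend on $p$. For this $n$ we have $b_n\le A(2P)^n$. By \eqref{rec-b},
$$C_1a_n\ge b_{n+1}-Pb_n\ge A(2P)^n\ge\max(b_n,A),$$
which implies \eqref{cone}. We conclude that
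\begin{equation}\label{lower}
a_n\ge c_\delta e^{(\Lambda-\delta)nT_0},\qquad n\ge n_0 .
\end{equation}

\smallskip
\noindent {\it Step 3: the lower bound at a point.} Let $\tau=nT_0$ with $n\ge n_0$, and choose $j$ with $\omega_j[Y(\tau)]_{s,j}\ge a_n/2$. Comparing \eqref{lower} with \eqref{upper}, we find $\omega_j\ge c_\delta e^{-2\delta\tau}$. Therefore
$$|j|\le2\delta\tau/\eta+C_\delta,\qquad[Y(\tau)]_{s,j}\ge c_\delta e^{(\Lambda-\delta)\tau}.$$
By \eqref{upper}, $J_\theta(\tau,j)\le C_\delta e^{(\Lambda+\delta)\tau}$. Lemma \ref{point}(c) then gives $J_0(\tau,j)\ge c_\delta e^{(\Lambda-C\delta)\tau}$, with $C=(\theta+s)/(\theta-s)$.

Given a large $T$, let $\tau$ be the largest multiple of $T_0$ with $(1+2\delta/\eta)\tau+C_\delta+7\le T$. By Lemma \ref{point}(b),
$$\|u(T,0)\|_p\ge c_\delta\,p^{-1}e^{(\Lambda-C\delta)T}-1-T,$$
with a new constant $C$ that does not depend on $\delta$. Since $T\ge t_0(\lambda^2p)^{1/(2H+1)}$, we have $\log p=o(T)$. Letting $p\to\infty$ and then $\delta\to0$ completes the proof. \qed

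\subsection{Proof of Corollary \ref{cor}}\label{sec-cor}

We return to the original variables, and put $A=\Lambda|\lambda|^{2/(2H+1)}t$.

\smallskip
\noindent {\it Step 1: the tail.} Let $y\to\infty$, let $x=x(y)$ be arbitrary, and put $\xi=\log^+|u(t,x)|$. For $\beta>0$, Theorem \ref{main} with $p=\beta y^{2H+1}$ gives
$$y^{-(2H+2)}\log E\exp(\beta y^{2H+1}\xi)\longrightarrow A\beta^\rho .$$
For $\beta\le0$ the limit is $0$, because $\xi$ is non-negative and bounded in probability, uniformly in $x$. The limit function is finite and differentiable on $\bR$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $\xi/y$ satisfies a large deviation principle with speed $y^{2H+2}$. Its rate function on $[0,\infty)$ is
$$\sup_{\beta\ge0}(\beta z-A\beta^\rho)=z^{2H+2}/\kappa_t .$$
This proves \eqref{tail}.

\smallskip
\noindent {\it Step 2: the upper bound in \eqref{max}.} Cover a unit interval by $C/\ell$ intervals of length $\ell$. By \eqref{upper2} and Markov's inequality, the upper bound in \eqref{tail} also holds for the maximum of $|u(t,\cdot)|$ over any unit interval, uniformly in the interval. A union bound and the Borel--Cantelli lemma along $R=2^n$ give the result.

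\smallskip
\noindent {\it Step 3: the lower bound in \eqref{max}.} Let $0<\delta<1/3$. Take $\lfloor R^{1-\delta}\rfloor$ points $x_i\in[0,R]$ with spacing $R^\delta$. Let $A_i$ be the event that
$$\log|u(t,x_i)|>\big((1-3\delta)\kappa_t\log R\big)^{1/(2H+2)} .$$
By \eqref{tail}, $P(A_i)\ge R^{-1+2\delta}$ for large $R$.

Let $f,g\in\cH$ be supported in $[x_i-t,x_i+t]$ and $[x_j-t,x_j+t]$, with $i\neq j$. They are orthogonal if $H=1/2$. Otherwise, \eqref{gagliardo} and (S1) give
$$|\langle f,g\rangle_\cH|\le CR^{\delta(2H-2)}\|f\|_{L^1}\|g\|_{L^1}\le r\|f\|_\cH\|g\|_\cH,\qquad r=C_tR^{-\delta}.$$
Since $u$ is local, $A_i$ and $A_j$ are measurable with respect to two Gaussian spaces with correlation at most $r$. Nelson's theorem \cite[Chapter 5]{janson} states that the second quantization of an operator of norm at most $r$ is a contraction from $L^{1+r}$ to $L^{1+1/r}$. Applied to the projection of one space on the other, it gives
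$$P(A_i\cap A_j)\le\big(P(A_i)P(A_j)\big)^{1/(1+r)}\le R^{2r}P(A_i)P(A_j).$$
By Chebyshev's inequality, the probability that no $A_i$ occurs is at most $CR^{-\delta}+R^{2r}-1\le CR^{-\delta}\log R$. This is summable along $R=2^n$. We conclude by the Borel--Cantelli lemma, letting $\delta\to0$. \qed

\appendix

\section{A uniform Laplace principle}

The argument below follows the isoperimetric proof of large deviations for Wiener chaos, due to Borell and Ledoux \cite{ledoux}. We give it because we need uniformity over a non-compact family of kernels.

\begin{lemma}\label{chaos}
Let $\mathfrak h$ and $\cX$ be separable Hilbert spaces, and let $I_n$ be the multiple integrals of an isonormal process on $\mathfrak h$. Let $f_n\in\mathfrak h^{\odot n}\otimes\cX$ satisfy $\|f_n\|\le L^{n+1}/n!$. With $\eps=p^{-1/2}$, put
$$F=\sum_{n\ge0}\eps^nI_n(f_n),\quad F_0(k)=\sum_{n\ge0}\langle f_n,k^{\otimes n}\rangle,\quad
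\mu=\sup_{k\in\mathfrak h}e^{-|k|^2/2}\|F_0(k)\| .$$
Then $\|F\|_{L^p(\Omega;\cX)}-\mu\to0$ as $p\to\infty$, at a rate that depends only on $L$.
\end{lemma}

\pf By hypercontractivity, the $n$-th term of $F$ has $L^p$ norm at most $L^{n+1}/\sqrt{n!}$. The $n$-th term of $F_0$ changes $\mu$ by at most the same amount, because $r^ne^{-r^2/2}\le\sqrt{n!}$. So we may assume that $f_n=0$ for $n>N$. Below, constants depend only on $L$ and $N$. In particular, $\|F_0(k)\|\le C(1+|k|)^N$ and $\mu\le C$.

By the Cameron--Martin formula, $F_0(k)=E[F\exp(I_1(k)/\eps-p|k|^2/2)]$. H\"older's inequality gives
$$\|F\|_{L^p}\ge\exp\Big(-\frac{p|k|^2}{2(p-1)}\Big)\|F_0(k)\|\ge e^{-|k|^2/2}\|F_0(k)\|-\frac Cp .$$
This is the lower bound.

For the upper bound we project the kernels on a finite-dimensional subspace of $\mathfrak h$. This approximates $F$ in $L^p$ and does not increase $\mu$. So let $F$ be a polynomial in a standard Gaussian vector $G$. Write $I_j(f_n)$ for the integral in $j$ of the $n$ variables. The binomial formula for Hermite polynomials gives, for all $g$ and $k$,
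$$\|F(g+k/\eps)-F_0(k)\|\le\eps\,\Xi(g)(1+|k|)^N,\qquad\Xi=\sum_{1\le j\le n\le N}\binom nj\|I_j(f_n)\| .$$
Since $E\,\Xi\le C$, the closed set $\mathcal A=\{\Xi\le2C\}$ has probability at least $1/2$. Let $R=\eps\,{\rm dist}(G,\mathcal A)$. By Gaussian isoperimetry, $P(R>r)\le e^{-pr^2/2}$. Hence $\|(1+R)^N\|_{2p}\le C$ and, for any $r_0>0$,
$$E\big[e^{pR^2/2}1_{\{R\le r_0\}}\big]\le1+pr_0^2/2 .$$
Writing $G=g+k/\eps$ with $g\in\mathcal A$ and $|k|=R$, we have
$$\|F(G)\|\le\mu e^{R^2/2}1_{\{R\le r_0\}}+C(1+R)^N\big(1_{\{R>r_0\}}+\eps\big).$$
Therefore $\|F\|_{L^p}\le\mu(1+pr_0^2/2)^{1/p}+Ce^{-r_0^2/4}+C\eps$. Let $p\to\infty$ and then $r_0\to\infty$. \qed

\end{document}
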